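\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\res}{\upharpoonright}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Martin's Axiom and the Moore--Mr\'owka problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Martin's Axiom together with $\mf{c}>\aleph_2$ implies
there is a compact, countably tight space which is not sequential.
This answers one question of Dow and Shelah, and answers another for
models of Martin's Axiom.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54A35, 03E50, 54D55;
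Secondary 03E05, 03E17, 54D20, 54D30, 54D45.}
\footnotetext{Key words and phrases: Moore--Mr\'owka space, countably
tight, countably compact, locally countable, perfect pre-image of
$\omega_1$, P-ideal, Martin's Axiom, large continuum.}}

\section{Introduction}

This note starts from \cite{DT}, in which Dow and Tall catalog the
restrictions that PFA$(S)[S]$ places on countably compact spaces.
Like the earlier consequences of PFA, these were obtained with
$\mf{c}=\aleph_2$. We are concerned with what happens when the
continuum is larger. All spaces are Hausdorff.

A \emph{Moore--Mr\'owka space} is a compact, countably tight space
which is not sequential. Whether one exists was asked in \cite{MM}.
There are examples under $\diamondsuit$ \cite{F,O}, and in some models
of MA${}+\mf{c}=\aleph_2$ \cite{BDFN,DF}. Balogh \cite{B2} proved that
there are none under PFA, and Dow \cite{D} obtained that conclusion
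without large cardinals. It also follows from PFA$(S)[S]$ \cite{To},
and it is consistent with CH \cite{DE}. So MA does not decide the
problem when $\mf{c}\leq\aleph_2$. Dow and Shelah \cite{DS} ask whether
there can be no Moore--Mr\'owka spaces when $\mf{c}>\aleph_2$ and, in
the other direction, whether there can be one when $\mf{p}>\aleph_2$.
Our main result is that above $\aleph_2$, MA does decide the problem.

\begin{thm}\label{main}
MA${}+\mf{c}>\aleph_2$ implies there is a separable, locally compact,
locally countable, countably compact, non-compact space which includes
no perfect pre-image of $\omega_1$. Its one-point compactification is a
Moore--Mr\'owka space.
\end{thm}

\begin{cor}\label{maincor}
If MA holds and every compact, countably tight space is sequential,
then $\mf{c}\leq\aleph_2$.
\end{cor}

By \cite[Section 2]{DT}, PFA$(S)[S]$ rules out a space such as the one
in Theorem \ref{main}. We use no theorem of \cite{DT}, but our
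plan resembles that of its last section, run in the opposite direction. There
the authors follow a filter of closed sets through a given space. At
each countable stage they choose an ``acceptable'' sequence, one object
which meets the demands of all the branches of a Souslin tree at once.
Here a tree of closed sets is built into the space, so that every
non-compact closed set has to follow some branch, and each new
neighborhood is chosen to meet the demands of all branches at once. In
both arguments this is possible because, after one branch has been
satisfied, the others make only countably many further demands. The
demands in \cite{DT} produce a copy of $\omega_1$. Ours come from a
P-ideal, and prevent one.

Several ingredients are borrowed. The recursion which adds limit
points is Ostaszewski's \cite{O}, in the form van Douwen \cite{vD} gave
it under $\mf{b}=\mf{c}$. Binary trees of height $\omega_1$ have
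organized such constructions before; see e.g.\ \cite{K}. Our poset is a
variation on Baumgartner's \cite{Ba} for thinning out almost disjoint
families. Our ideal is patterned on the ideals attached to gaps in
\cite{AT}, and Todorcevic's theorem that the P-ideal dichotomy implies
$\mf{b}\leq\aleph_2$ (see \cite{T}) is the precedent for finding an
obstruction at this cardinal. For the cardinals $\mf{p}$, $\mf{b}$ and
$\mf{s}$, see \cite{vD}.

\section{Tall P-ideals on $\omega_1$}

By an \emph{ideal on $\omega_1$} we mean an ideal $\J$ of countable
subsets of $\omega_1$ which contains the finite sets. It is a
\emph{P-ideal} if for any $I_k\in\J$ $(k\in\omega)$ there is an $I\in\J$
with every $I_k\setminus I$ finite. It is \emph{tall} if every infinite
subset of $\omega_1$ has an infinite subset in $\J$. A set is
\emph{inside} $\J$ if all its countable subsets are in $\J$. The
statement which will connect the set theory with the topology is:
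\begin{quotation}
\noindent $(\TP)$ \textit{Every tall P-ideal on $\omega_1$ has an
uncountable set inside it.}
\end{quotation}

Write MA$_{\aleph_2}$(K) for Martin's Axiom restricted to posets with
property K and to families of $\aleph_2$ dense sets. It implies
$\mf{p}>\aleph_2$, and hence $\mf{b},\mf{s}>\aleph_2$.

\begin{thm}\label{ideal}
MA$_{\aleph_2}$(K) implies that $\TP$ fails.
\end{thm}

Fix, for each $\nu<\omega_2$, a one-to-one function
$\rho(\cdot,\nu):\nu\to\omega_1$.

\begin{defn}
A \textbf{$\rho$-family} is a sequence of functions
$f_\mu:\omega_1\to\omega$ $(\mu<\omega_2)$ such that, writing
$A_{\mu,n}=\{\alpha<\omega_1: f_\mu(\alpha)\leq n\}$, the set
\[
A_{\mu,n}\cap A_{\nu,n}\cap\rho(\mu,\nu)
\]
is finite whenever $\mu<\nu<\omega_2$ and $n\in\omega$.
\end{defn}

Theorem \ref{ideal} follows from the next two lemmas. The first is a
forcing argument, which we defer to Section \ref{poset}.

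\begin{lem}\label{family}
MA$_{\aleph_2}$(K) implies there is a $\rho$-family.
\end{lem}

\begin{lem}\label{toideal}
If there is a $\rho$-family and $\mf{b},\mf{s}>\aleph_2$, then $\TP$
fails.
\end{lem}

\begin{proof}
Let $\J$ consist of the countable $I\subseteq\omega_1$ for which there
is a $\mu(I)<\omega_2$ such that $I\cap A_{\mu,n}$ is finite for all
$\mu\geq\mu(I)$ and all $n$. This is an ideal on $\omega_1$.

To see that $\J$ is a P-ideal, let $I_k\in\J$ for $k\in\omega$. Let
$\mu^*=\sup_k\mu(I_k)$, and choose a set $\{\alpha_i:i\in\omega\}$
which includes every $I_k$. For $\mu\geq\mu^*$ and $n\in\omega$, pick
$g_{\mu,n}\in\omega^\omega$ with
\[
I_k\cap A_{\mu,n}\subseteq\{\alpha_i:i<g_{\mu,n}(k)\}
\quad\text{for all } k.
\]
Since $\mf{b}>\aleph_2$, some $g$ eventually dominates every
$g_{\mu,n}$. Let
\[
I=\bigcup_{k\in\omega}\bigl(I_k\setminus\{\alpha_i:i<g(k)\}\bigr).
\]
Each $I_k\setminus I$ is finite. For $\mu\geq\mu^*$, the set
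$A_{\mu,n}$ misses all but finitely many terms of this union and meets
each of the others in a finite set. So $I\in\J$.

To see that $\J$ is tall, let $B\subseteq\omega_1$ be infinite. We may
assume $B\subseteq\delta$ for some $\delta<\omega_1$. Since
$\mf{s}>\aleph_2$, there is an infinite $I\subseteq B$ such that, for
all $\mu$ and $n$, either $I\cap A_{\mu,n}$ or $I\setminus A_{\mu,n}$ is
finite. Let
\[
Z=\{\mu<\omega_2: I\setminus A_{\mu,n}\text{ is finite for some } n\}.
\]
Suppose $\mu<\nu$ are in $Z$. For large $n$, the set
$A_{\mu,n}\cap A_{\nu,n}\cap\delta$ contains all but finitely many
points of $I$, so it is infinite. Hence $\rho(\mu,\nu)<\delta$. As
$\rho(\cdot,\nu)$ is one-to-one, it follows that $Z\cap\nu$ is countable
for each $\nu\in Z$. Thus $Z$ has order type at most $\omega_1$ and is
bounded in $\omega_2$. For $\mu>\sup Z$, every $I\cap A_{\mu,n}$ is
finite, so $I\in\J$.

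Finally, suppose an uncountable set $Y$ were inside $\J$. Take
$\mu<\omega_2$ above all the ordinals $\mu(Y\cap\delta)$,
$\delta<\omega_1$. The sets $A_{\mu,n}$ $(n\in\omega)$ cover
$\omega_1$, so some $Y\cap A_{\mu,n}$ is infinite. Then
$Y\cap\delta\cap A_{\mu,n}$ is infinite for some $\delta<\omega_1$,
contrary to the choice of $\mu$.
\end{proof}

The dichotomy of Abraham and Todorcevic \cite{AT} says that for every
P-ideal $\J$ on $\omega_1$, either some uncountable set is inside $\J$,
or $\omega_1$ is a countable union of sets each of which has finite
intersection with every member of $\J$. The second alternative is
impossible when $\J$ is tall. So the dichotomy implies $\TP$, and we
have:

\begin{cor}
MA$_{\aleph_2}$(K) implies that the P-ideal dichotomy fails for an ideal
on $\omega_1$.
\end{cor}

\begin{rem}
Asper\'o and Golshani \cite{AG} obtain the dichotomy for
$\aleph_1$-generated ideals on $\omega_1$ together with an arbitrarily
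large continuum. There is no conflict, since our ideal is not
$\aleph_1$-generated. Indeed, when $\mf{p}>\aleph_1$, a tall
$\aleph_1$-generated ideal on $\omega_1$ contains every countable set.
\end{rem}

\section{Countably compact, locally countable spaces}

\begin{thm}\label{space}
Assume that $\mf{b}=\mf{c}$ and that $\TP$ fails. Then there is a
separable, locally compact, locally countable, countably compact,
non-compact space $X$ which includes no perfect pre-image of $\omega_1$.
The one-point compactification of $X$ is a Moore--Mr\'owka space.
\end{thm}

MA${}+\mf{c}>\aleph_2$ implies both $\mf{b}=\mf{c}$ and
MA$_{\aleph_2}$(K). So Theorem \ref{main} follows from Theorems
\ref{ideal} and \ref{space}.

The points of $X$ will be branches of the tree $2^{<\omega_1}$. For
$s\in 2^{<\omega_1}$, let $[s]=\{x\in 2^{\omega_1}: s\subseteq x\}$. For
distinct $x,b\in 2^{\omega_1}$, let $\Delta(x,b)$ be the least ordinal
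at which they differ. For $A\subseteq 2^{\omega_1}$ and
$b\in 2^{\omega_1}$, let
\[
D(A,b)=\{\Delta(x,b): x\in A,\ x\neq b\}.
\]
This is the set of levels at which members of $A$ leave the branch $b$.

\begin{defn}\label{acc}
Let $\J$ be an ideal on $\omega_1$. A set $A\subseteq 2^{\omega_1}$ is
\textbf{thin} if $D(A,b)\in\J$ for every $b\in 2^{\omega_1}$. A set
$X\subseteq 2^{\omega_1}$, equipped with a Hausdorff topology, is
\textbf{$\J$-acceptable} if
\begin{enumerate}
\item each point of $X$ has a countable, compact, open, thin
neighborhood;
\item $X\cap[s]$ is closed in $X$ for each $s\in 2^{<\omega_1}$.
\end{enumerate}
\end{defn}

The topology here is not the one inherited from the product. Finite
sets are thin, and so are subsets and finite unions of thin sets. Hence
every compact subset of a $\J$-acceptable space is countable and thin.
Countable compact spaces are metrizable and zero-dimensional, so each
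point of a $\J$-acceptable space has a decreasing countable base of
compact open sets. Closed subspaces of $\J$-acceptable spaces are
$\J$-acceptable.

The construction itself is the next lemma. It is proved in Section
\ref{construction}.

\begin{lem}\label{build}
Assume $\mf{b}=\mf{c}$, and let $\J$ be a tall P-ideal on $\omega_1$.
Then there is a countably compact, non-compact, $\J$-acceptable space.
\end{lem}

The tree is there for the sake of the following observation.

\begin{lem}\label{branch}
Suppose no uncountable set is inside $\J$, and $X$ is countably compact
and $\J$-acceptable. Then every non-compact closed $F\subseteq X$ has a
countable subset whose closure is not compact.
\end{lem}

\begin{proof}
Being countably compact and not compact, $F$ is uncountable. We choose
$b\in 2^{\omega_1}$ recursively so that $F\cap[b\res\xi]$ is uncountable
for each $\xi<\omega_1$. At a successor step, choose the next digit so
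that an uncountable set remains.

Let $\xi$ be a limit ordinal, let $\langle\xi_n:n\in\omega\rangle$
increase to $\xi$, and put $F_n=F\cap[b\res\xi_n]$. These are
decreasing, uncountable closed sets with intersection
$F\cap[b\res\xi]$. Suppose that intersection were countable. By local
countability, it would be included in a countable open set $W$. The
sets $F_n\setminus W$ would then be decreasing, non-empty and closed,
with empty intersection. This contradicts countable compactness, so the
recursion continues.

Each $F\cap[b\res\xi]$ contains a point other than $b$, so $D(F,b)$ is
unbounded in $\omega_1$. It is therefore not inside $\J$, and has a
countable subset $I\notin\J$. Choose a countable $B\subseteq F$ with
$D(B,b)=I$. Then $B$ is not thin, so no compact set includes it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
Let $\J$ witness the failure of $\TP$, and take the space provided by
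Lemma \ref{build}. By Lemma \ref{branch}, it has a countable subset
whose closure $X$ is not compact. Then $X$ is separable, countably
compact and $\J$-acceptable. In particular it is locally compact,
locally countable and first countable.

Suppose $P\subseteq X$ admits a perfect map onto $\omega_1$. Then $P$ is
not compact, but each countable subset of $P$ is included in a compact
subset of $P$. Since $X$ is first countable, the latter property makes
$P$ closed. This contradicts Lemma \ref{branch}.

Let $X^*=X\cup\{\infty\}$ be the one-point compactification. That $X^*$
is countably tight now follows from \cite{B1}, but it is as quick to
check it directly. Only the point $\infty$ needs attention. Suppose
$A\subseteq X$ has $\infty$ in its closure, so that
$\operatorname{cl}_X A$ is not compact. By Lemma \ref{branch}, there is
a countable $B\subseteq\operatorname{cl}_X A$ with
$\operatorname{cl}_X B$ not compact. By first countability,
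$B\subseteq\operatorname{cl}_X A_0$ for some countable $A_0\subseteq A$.
Then $\infty$ is in the closure of $A_0$.

The range of a sequence in $X$ converging to $\infty$ would be an
infinite closed discrete subset of $X$. There is no such set, so $X$ is
sequentially closed in $X^*$. It is not closed, so $X^*$ is not
sequential.
\end{proof}

Theorem \ref{space} also has content when the continuum is small, for
instance under CH:

\begin{cor}
If $\mf{b}=\mf{c}$ and there are no Moore--Mr\'owka spaces, then $\TP$
holds.
\end{cor}

\section{Some problems of Dow and Shelah}

In \cite{DS}, Dow and Shelah prove it consistent with large values of
$\mf{c}$ that there are no $S$-spaces and that separable, compact,
countably tight spaces have cardinality at most $\mf{c}$. They leave two
questions about Moore--Mr\'owka spaces, which we take up under their
original numbers.

\medskip
\noindent\textbf{Question 5.2.} \textit{Can there be a Moore--Mr\'owka
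space when $\mf{p}>\aleph_2$?}

\medskip
Yes. By Theorem \ref{main} there is one in every model of
MA${}+\mf{c}>\aleph_2$, and $\mf{p}=\mf{c}$ in such models. We can also
say how large it must be.

\begin{prop}
MA${}+\mf{c}>\aleph_2$ implies that the least cardinality of a
Moore--Mr\'owka space is $\mf{c}$.
\end{prop}

\begin{proof}
Our example has cardinality at most $\mf{c}$, because $X$ is separable
and first countable. A compact space of cardinality less than $\mf{c}$
has weight less than $\mf{c}=\mf{p}$. In such a space, each point in the
closure of a countable set is the limit of a sequence from that set. If
the space is countably tight, it is therefore sequential.
\end{proof}

\noindent\textbf{Question 5.1.} \textit{Can every compact, countably
tight space be sequential when $\mf{c}>\aleph_2$?}

\medskip
Not if MA holds, by Corollary \ref{maincor}. In the presence of MA,
then, the cardinality bound of \cite{DS} cannot be improved to
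sequentiality. The bound $\aleph_2$ in Corollary \ref{maincor} is sharp,
since PFA implies MA, $\mf{c}=\aleph_2$, and that there are no
Moore--Mr\'owka spaces.

We have not answered Question 5.1 for models in which MA fails. The
proof does exclude many of those as well:

\begin{prop}
Suppose $\mf{b}=\mf{c}$ and $\mf{s}>\aleph_2$, and suppose some inner
model with the same $\omega_1$ and $\omega_2$ satisfies
MA$_{\aleph_2}$(K). Then there is a Moore--Mr\'owka space.
\end{prop}

\begin{proof}
Choose $\rho$ in the inner model. By Lemma \ref{family}, that model
contains a $\rho$-family, and being a $\rho$-family is absolute. Since
$\mf{b}=\mf{c}\geq\mf{s}>\aleph_2$, Lemma \ref{toideal} and Theorem
\ref{space} apply.
\end{proof}

\begin{prob}
Does $\mf{p}>\aleph_2$ by itself imply there is a Moore--Mr\'owka space?
\end{prob}

Our example avoids $\omega_1$ by having no perfect pre-image of
$\omega_1$ in it at all. It leaves open the corresponding question for
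the main theorem of \cite{DT}.

\begin{prob}
Does MA${}+\mf{c}>\aleph_2$ imply that some countably tight perfect
pre-image of $\omega_1$ includes no copy of $\omega_1$?
\end{prob}

\section{Acceptable spaces and $\rho$-families}\label{construction}

It remains to prove Lemmas \ref{build} and \ref{family}. Fix a tall
P-ideal $\J$ on $\omega_1$; ``acceptable'' will mean $\J$-acceptable. We
shall use the following immediate property of $\Delta$. If $x$, $b$, $c$
are distinct and $\Delta(x,b)\neq\Delta(b,c)$, then
\begin{equation}\label{ultra}
\Delta(x,c)=\min\{\Delta(x,b),\Delta(b,c)\}.
\end{equation}

The main step is to add one limit point.

\begin{lem}\label{step}
Let $X$ be acceptable, with $|X|<\mf{b}$, and let $A$ be an infinite
subset of $X$ with no accumulation point in $X$. Then there are
$b\in 2^{\omega_1}\setminus X$ and an acceptable topology on
$X\cup\{b\}$ in which $X$ is an open subspace and $b$ is an accumulation
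point of $A$.
\end{lem}

\begin{proof}
We first choose $b$. Let $a$ be an accumulation point of $A$ in the
product topology of $2^{\omega_1}$. The set $D(A,a)$ is infinite, for
otherwise the functions agreeing with $a$ on $D(A,a)$ would form a
neighborhood of $a$ missing $A\setminus\{a\}$. By tallness, there are
distinct $\xi_n\in D(A,a)$ $(n\in\omega)$ with
$\{\xi_n:n\in\omega\}\in\J$. Pick $w_n\in A$ with $\Delta(w_n,a)=\xi_n$,
and let $\xi<\omega_1$ be greater than every $\xi_n$. The set
$[a\res\xi]$ has cardinality $2^{\aleph_1}>|X|$, so we can choose
$b\in[a\res\xi]\setminus X$. Then $\Delta(w_n,b)=\xi_n$ for each $n$.

For $\eta<\omega_1$, let
\[
S_\eta=\{x\in X:\Delta(x,b)=\eta\}
=X\cap\bigl[(b\res\eta)^\frown\langle 1-b(\eta)\rangle\bigr].
\]
These sets are closed, they partition $X$, and $w_n\in S_{\xi_n}$. For
each $x\in X$, fix a countable, compact, open, thin neighborhood $U_x$
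of $x$. We claim there are compact open sets $W_n$ with
$w_n\in W_n\subseteq U_{w_n}$, and a set $J\in\J$, such that
\begin{enumerate}
\item[(a)] $D(W_n,b)\subseteq J$ for each $n$;
\item[(b)] each $S_\eta$ meets only finitely many $W_n$;
\item[(c)] each $U_x$ meets only finitely many $W_n$.
\end{enumerate}

Let $D_n=D(U_{w_n},b)$, which is in $\J$. Since $\J$ is a P-ideal, there
is a $J\in\J$ which contains every $\xi_n$ and for which every
$D_n\setminus J$ is finite. Enumerate $J$ as $\{\eta_k:k\in\omega\}$,
and put
\[
E_n=\bigl((D_n\setminus J)\cup\{\eta_k:k<n\}\bigr)\setminus\{\xi_n\},
\qquad
V_n=U_{w_n}\setminus\bigcup_{\eta\in E_n}S_\eta .
\]
As $E_n$ is finite and omits $\xi_n$, the set $V_n$ is an open
neighborhood of $w_n$. Also $D(V_n,b)\subseteq J$. So if $\eta\notin J$,
then $S_\eta$ meets no $V_n$. If $\eta=\eta_k$, then $S_\eta$ can meet
$V_n$ only when $n\leq k$ or $\xi_n=\eta$, and the latter holds for at
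most one $n$. Thus (a) and (b) will hold provided $W_n\subseteq V_n$.

For (c), let $\{W_{n,j}:j\in\omega\}$ be a decreasing base at $w_n$
consisting of compact open subsets of $V_n$. Each $U_x$ is compact, so
it is closed and contains only finitely many $w_n$. Hence there is a
$g_x\in\omega^\omega$ such that $W_{n,g_x(n)}\cap U_x=\emptyset$ for all
but finitely many $n$. Since $|X|<\mf{b}$, some $g$ eventually dominates
every $g_x$. The sets $W_n=W_{n,g(n)}$ establish the claim.

Give $X\cup\{b\}$ the topology which has as a base the open subsets of
$X$ together with the sets
\[
N_k=\{b\}\cup\bigcup_{n\geq k}W_n\qquad(k\in\omega).
\]
Then $X$ is an open subspace, and $\langle w_n:n\in\omega\rangle$
converges to $b$. By (c), each $U_x$ is disjoint from some $N_k$, so the
space is Hausdorff. The set $N_0$ is countable and open. It is compact,
because every neighborhood of $b$ includes all but finitely many of the
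compact sets $W_n$.

We verify clause 2 of Definition \ref{acc}. Let $s\in 2^{<\omega_1}$.
The set $X\setminus[s]$ is open, so there is nothing more to prove if
$b\in[s]$. If $b\notin[s]$, let $\eta$ be least with
$s(\eta)\neq b(\eta)$. Then $X\cap[s]\subseteq S_\eta$, so by (b) some
$N_k$ misses $[s]$.

The points of $X$ keep their neighborhoods $U_x$, so for clause 1 it is
enough to show that $N_0$ is thin. This is a demand from every branch of
the tree. For the branch $b$ itself, (a) gives $D(N_0,b)\subseteq J$.
Let $c\in 2^{\omega_1}$ be any other branch, and let
$\eta=\Delta(b,c)$. By (b), there is an $m$ with
$N_0\cap S_\eta\subseteq\bigcup_{n<m}U_{w_n}$. Suppose
$x\in N_0\setminus S_\eta$ and $x\neq c$. If $x=b$, then
$\Delta(x,c)=\eta$. Otherwise $\Delta(x,b)\neq\eta$, and then
$\Delta(x,c)\in J\cup\{\eta\}$ by (\ref{ultra}) and (a). Therefore
\[
D(N_0,c)\subseteq J\cup\{\eta\}\cup\bigcup_{n<m}D(U_{w_n},c),
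\]
and the set on the right is in $\J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{build}]
List the countably infinite subsets of $\mf{c}$ as
$\langle C_\alpha:\alpha<\mf{c}\rangle$, with each set appearing
cofinally often. We choose distinct points $x_\alpha\in 2^{\omega_1}$
for $\alpha<\mf{c}$, and acceptable topologies on the sets
$X_\alpha=\{x_\beta:\beta<\alpha\}$ for $\alpha\leq\mf{c}$, so that
$X_\beta$ is an open subspace of $X_\alpha$ whenever $\beta<\alpha$.

At a limit ordinal $\alpha$, take the union of the earlier topologies as
a base. Any two points lie in a common $X_\beta$ with $\beta<\alpha$, so
$X_\alpha$ is Hausdorff, and each point keeps its countable, compact,
open, thin neighborhood. The set $X_\alpha\setminus[s]$ is the union of
the open sets $X_\beta\setminus[s]$. So $X_\alpha$ is acceptable.

Suppose $X_\alpha$ has been defined and $\alpha<\mf{c}$. Then
$|X_\alpha|<\mf{c}=\mf{b}$. If $C_\alpha\subseteq\alpha$ and
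$\{x_\beta:\beta\in C_\alpha\}$ has no accumulation point in $X_\alpha$,
apply Lemma \ref{step} to that set to obtain $x_\alpha$ and
$X_{\alpha+1}$. Otherwise let $x_\alpha$ be any new member of
$2^{\omega_1}$, and add it as an isolated point. This also gives an
acceptable space.

The space $X_{\mf{c}}$ is acceptable and uncountable, so it is not
compact. Let $C$ be a countably infinite subset of $\mf{c}$. Since
$\mf{c}$ has uncountable cofinality, there is an $\alpha$ with
$C=C_\alpha\subseteq\alpha$. Then $\{x_\beta:\beta\in C\}$ has an
accumulation point in $X_{\alpha+1}$, and hence in $X_{\mf{c}}$. So
$X_{\mf{c}}$ is countably compact.
\end{proof}

\subsection{A poset with property K}\label{poset}

For each $\delta<\omega_1$, fix a one-to-one function
$e_\delta:\delta\to\omega$.

\begin{defn}
A condition in $\mathcal{Q}$ is a triple $p=(a_p,u_p,h_p)$, where $a_p$
is a finite subset of $\omega_2$, $u_p$ is a finite subset of
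$\omega_1$, and $h_p:a_p\times u_p\to\omega$. We put $q\leq p$ if
$a_q\supseteq a_p$, $u_q\supseteq u_p$, $h_q\supseteq h_p$, and
\begin{equation}\label{order}
\max\{h_q(\mu,\alpha),h_q(\nu,\alpha)\}\geq e_{\rho(\mu,\nu)}(\alpha)
\end{equation}
whenever $\mu<\nu$ are in $a_p$, $\alpha\in u_q\setminus u_p$, and
$\alpha<\rho(\mu,\nu)$.
\end{defn}

This relation is transitive. For if $r\leq q\leq p$ and
$\alpha\in u_r\setminus u_p$, then the required instances of
(\ref{order}) come from $q\leq p$ when $\alpha\in u_q$, and from
$r\leq q$ when $\alpha\notin u_q$.

\begin{lem}\label{knaster}
$\mathcal{Q}$ has property K.
\end{lem}

\begin{proof}
Let uncountably many conditions $p$ be given. By passing to an
uncountable subfamily, we may assume that the sets $a_p$ form a
$\Delta$-system with root $a$, that the sets $u_p$ form a
$\Delta$-system with root $u$, and that the functions $h_p$ all agree on
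$a\times u$. Let $\gamma<\omega_1$ be greater than $\rho(\mu,\nu)$ for
all $\mu<\nu$ in $a$. The sets $u_p\setminus u$ are pairwise disjoint,
so after discarding countably many conditions we may assume that none of
them meets $\gamma$.

Let $p$ and $q$ be two of the remaining conditions. The domains of $h_p$
and $h_q$ intersect in $a\times u$, so $h_p\cup h_q$ is a function. Put
$a_r=a_p\cup a_q$ and $u_r=u_p\cup u_q$. Choose an integer $N$ which is
at least $e_{\rho(\mu,\nu)}(\alpha)$ for all $\mu<\nu$ in $a_r$ and all
$\alpha\in u_r\cap\rho(\mu,\nu)$. Extend $h_p\cup h_q$ to a function
$h_r$ on $a_r\times u_r$ by giving it the value $N$ at each new pair.

To see that $r\leq p$, suppose $\mu<\nu$ are in $a_p$,
$\alpha\in u_r\setminus u_p=u_q\setminus u$, and $\alpha<\rho(\mu,\nu)$.
Then $\rho(\mu,\nu)>\alpha\geq\gamma$, so one of $\mu,\nu$, call it
$\lambda$, is in $a_p\setminus a$. Now $\alpha\notin u_p$ and
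$\lambda\notin a_q$, so $(\lambda,\alpha)$ is in the domain of neither
$h_p$ nor $h_q$. Thus $h_r(\lambda,\alpha)=N$, which gives
(\ref{order}). By symmetry, $r\leq q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{family}]
For $\mu<\omega_2$ and $\alpha<\omega_1$, the set of conditions $q$ with
$\mu\in a_q$ and $\alpha\in u_q$ is dense. Indeed, given $p$, add $\mu$
to $a_p$ and $\alpha$ to $u_p$, and give all new pairs a value large
enough to satisfy the finitely many instances of (\ref{order}). By Lemma
\ref{knaster} and MA$_{\aleph_2}$(K), there is a filter $G$ meeting all
of these $\aleph_2$ dense sets. Define $f_\mu(\alpha)=h_q(\mu,\alpha)$
for any $q\in G$ with $(\mu,\alpha)\in a_q\times u_q$.

Let $\mu<\nu<\omega_2$, let $\delta=\rho(\mu,\nu)$, and pick $p\in G$
with $\mu,\nu\in a_p$. For each $\alpha\in\delta\setminus u_p$, there is
a $q\leq p$ in $G$ with $\alpha\in u_q$. So by (\ref{order}),
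$\max\{f_\mu(\alpha),f_\nu(\alpha)\}\geq e_\delta(\alpha)$. Hence, for
every $n$,
\[
A_{\mu,n}\cap A_{\nu,n}\cap\delta\subseteq
u_p\cup\{\alpha<\delta:e_\delta(\alpha)\leq n\}.
\]
The set on the right is finite, so $\langle f_\mu:\mu<\omega_2\rangle$
is a $\rho$-family.
\end{proof}

\end{document}
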